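\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\BG}{\mathbf{B}G}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Aut}{\operatorname{Aut}}
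\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Fec}{{\F\textup{-ec}}}
\newcommand{\Tec}{T^{\textup{ec}}}
\newcommand{\Tsec}{T^{\textup{sec}}}
\newcommand{\nn}{\Sh_{\neg\neg}}
\renewcommand{\phi}{\varphi}

\title[Existentially closed models and choice principles]{Existentially closed models and choice principles in toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kamsma and Wrigley characterised the classifying topos of the existentially closed models of a theory in a topos $\F$, assuming that all these models are strongly existentially closed. We determine exactly for which $\F$ their characterisation holds for every coherent theory: double negation must preserve unions of subobjects, and the double negation subtopos must satisfy the prime ideal theorem and a combinatorial principle that we call uniform domination. These three conditions are independent. We make the answer explicit for locales and \'etendues, and verify it for the automorphism groups of ordered free amalgamation classes. We also give a form of the characterisation that makes no assumption about points.
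\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A model of a coherent theory is \emph{existentially closed} (e.c.) if every homomorphism from it to another model reflects coherent formulas. It is \emph{strongly existentially closed} (s.e.c.) if, wherever a coherent formula fails in it, some incompatible coherent formula holds. Positive model theory relies on the fact that these conditions agree for models in $\Set$ \cite{BYP}. Both make sense in any topos $\F$, where the second implies the first.

Kamsma and Wrigley \cite{KW} studied the subtopos $\Set[T]_\Fec$ of $\Set[T]$ that classifies the common geometric theory of the e.c.\ models of $T$ in $\F$. Their main theorem characterises it by a zero-dimensionality property, under the hypothesis that every such model is s.e.c. They verified the hypothesis for all coherent theories when $\F=\Set$, and for coherent theories with amalgamation when $\F$ is $\Set^\N$ or $\Set^\Z$. Kanalas \cite{Kan} then showed that it can fail for coherent theories in sheaves on an extremally disconnected Stone space. This leaves open in which toposes the theorem holds for all coherent theories, and whether its conclusion can survive where its hypothesis fails. We answer the first question, and show that the conclusion holds for all coherent theories only if the hypothesis does.

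\textbf{Main results.}
Call a topos $\F$ \emph{admissible} if every e.c.\ model in $\F$ of every coherent theory is s.e.c.

\begin{theorem}
\label{main}
The following are equivalent for a topos $\F$.
\begin{enumerate}[label=(\roman*)]
\item For every coherent theory $T$ and every subtopos $\G\hookrightarrow\Set[T]$ with enough $\F$-points, these three conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\G=\Set[T]_\Fec$,
\item $\G$ is locally zero-dimensional and $\F$-entwined with $\Set[T]$,
\item $\G$ is the largest s.e.c.\ subtopos of $\Set[T]$ with enough $\F$-points.
\end{enumerate}
\item $\Set[T]_\Fec$ is locally zero-dimensional for every coherent theory $T$.
\item $\F$ is admissible.
\item $\F$ is infinitely extremally disconnected, and $\nn(\F)$ satisfies the prime ideal theorem and uniform domination.
\end{enumerate}
\end{theorem}

The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) are those of \cite{KW}, whose terminology is recalled in Section \ref{sec:prelim}. The conditions in (iv) do not mention theories, and none follows from the other two (Example \ref{independence}).
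\begin{enumerate}
\item A topos is \emph{infinitely extremally disconnected} (IED) if $\neg\neg$ preserves arbitrary joins in every subobject lattice. For locales this notion was studied by Arrieta \cite{Arr}.
\item The \emph{prime ideal theorem} says that every non-degenerate Boolean algebra in the topos has a homomorphism to $2=1+1$.
\item \emph{Uniform domination} is a finitary substitute for the existence of maximal independent sets in hypergraphs (Definition \ref{def-ud}).
\end{enumerate}

Here are the main consequences. We write $\BG$ for the topos of continuous $G$-sets.

\begin{theorem}
\label{classes}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For a locale $L$, the topos $\Sh(L)$ is admissible if and only if $\neg\neg$ preserves joins in $L$. The topos of sheaves on a space is admissible if and only if the space is a disjoint union of irreducible open subspaces.
\item An \'etendue $\F$ is admissible if and only if it is IED and $\nn(\F)$ is localic.
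\item Let $G$ be a closed subgroup of $S_\infty$. If $\BG$ is admissible then $G$ is extremely amenable. The converse fails, even for oligomorphic $G$.
\item If $G$ is the automorphism group of the Fra\"iss\'e limit of the linearly ordered members of a free amalgamation class in a finite relational language, then $\BG$ is admissible.
\end{enumerate}
\end{theorem}

Part (iv) covers $(\mathbb{Q},<)$, the ordered random hypergraphs and the ordered Henson graphs. Its proof adapts Shelah's method of forcing partition relations for structures \cite{Sh289} (see also \cite{KS}) and then appealing to absoluteness \cite[Discussion 1.25]{ShNS}.

The theorem of \cite{KW} also assumes that $\G$ has enough points. This assumption can be removed by passing to Boolean-valued models. Let $\Tsec$ be the geometric theory obtained from $T$ by adding the sequents that define being s.e.c., and let $\Tec$ be the common geometric theory of the e.c.\ models in $\Set$.

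\begin{theorem}
\label{pointfree}
Let $T$ be a coherent theory. A model of $T$ in any topos satisfies $\Tsec$ if and only if all its inverse images are e.c. The following are equivalent for an arbitrary subtopos $\G\hookrightarrow\Set[T]$:
\begin{enumerate}[label=(\roman*)]
\item $\G=\Set[\Tsec]$,
\item $\G$ is locally zero-dimensional and $\Sh(B)$-entwined with $\Set[T]$ for every complete Boolean algebra $B$,
\item $\G$ is the largest s.e.c.\ subtopos of $\Set[T]$.
\end{enumerate}
If $T$ is countable, then $\Set[\Tsec]=\Set[\Tec]$ and $B=2$ suffices in (ii). Both of these statements fail for some theory of cardinality $\aleph_1$.
\end{theorem}

\textbf{Overview.}
Section \ref{sec:prelim} fixes notation and lists what we use from \cite{KW}. Section \ref{sec:consistent} gives a criterion for a formula to be satisfiable on a subobject in some continuation of a model. Theorem \ref{pointfree} follows quickly, in Section \ref{sec:sec}. In Section \ref{sec:necessity} we derive admissibility from local zero-dimensionality, and in Section \ref{sec:boolean} we treat Boolean toposes. Section \ref{sec:main} combines these results into Theorem \ref{main} and applies it to locales and \'etendues. Section \ref{sec:groups} deals with groups.

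\section{Preliminaries and notation}
\label{sec:prelim}
\subsection{Notation and conventions}
\begin{enumerate}
\item All toposes are Grothendieck toposes, and we work in ZFC. Theories may be many-sorted and of any cardinality.
\item A letter $x$ may stand for a finite tuple of variables. For a structure $M$ we write $M^x$ for the corresponding product of sorts, so that $\phi(M)\leq M^x$. A \emph{regular} formula is built from atomic ones by finite conjunctions and $\exists$. Every coherent formula is equivalent to a finite disjunction of regular ones.
\item For a subtopos $\G\hookrightarrow\Set[T]$, a \emph{$\G$-model} is a model of the corresponding quotient theory. Subtoposes are always compared inside $\Set[T]$. In particular, $\G$ is \emph{$\F$-entwined} with $\Set[T]$ if every $T$-model in $\F$ has a homomorphism to a $\G$-model.
\item A topos \emph{has enough $\F$-points} if the geometric morphisms from $\F$ to it are jointly surjective. It is \emph{locally zero-dimensional} if it is generated by objects $X$ such that every element of $\Sub(X)$ is a join of complemented ones.
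\item We write $j:\nn(\F)\hookrightarrow\F$ for the double negation subtopos. Recall that $j^*$ reflects the initial object, and that $A\leq X$ is dense (that is, $\neg A=0$) exactly when $j^*A=j^*X$.
\end{enumerate}

\begin{fact}[{see \cite[Chapter IX]{MM}}]
\label{covers}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item (Barr) Every topos receives a surjection from $\Sh(B)$ for some complete Boolean algebra $B$.
\item (Deligne) The classifying topos of a coherent theory has enough points.
\end{enumerate}
\end{fact}

We use (ii) in the following form. Suppose that a construction on the models of a coherent theory commutes with inverse images, and that its result satisfies a given geometric sequent for all models in $\Set$. Then it does so for the generic model, and hence for all models in all toposes.

\subsection{Existentially closed models}
A homomorphism $f:M\to N$ is an \emph{immersion} if $f^{-1}(\phi(N))=\phi(M)$ for every coherent, equivalently every geometric, formula $\phi$. A model of $T$ in $\F$ is \emph{e.c.}\ if every homomorphism from it to a model of $T$ in $\F$ is an immersion. The subtopos $\Set[T]_\Fec$ is the smallest $\G$ such that all e.c.\ models in $\F$ are $\G$-models.

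For coherent formulas, write $\psi\perp\phi$ if $T$ proves $\psi\wedge\phi\vdash_x\bot$, and put
\[
\phi^\perp(M)=\bigvee\{\psi(M)\mid\psi\perp\phi\}.
\]
A model $M$ is \emph{s.e.c.}\ if $\phi(M)\vee\phi^\perp(M)=M^x$ for every coherent $\phi(x)$. This agrees with the definition in \cite{KW}, by Theorem 5.8 and the proof of Corollary 5.9 there. It is enough to consider regular $\phi$, as the condition passes to finite disjunctions. A subtopos $\G$ is \emph{s.e.c.}\ if every $\G$-model is s.e.c.

Geometric sequents are preserved by inverse images, reflected by surjections, and pass from the codomain of an immersion to its domain. In particular, all this applies to being s.e.c.\ and to being a $\G$-model.

\begin{fact}[\cite{KW}]
\label{kw}
Let $T$ be a coherent theory.
\begin{enumerate}[label=(\roman*)]
\item Every model in $\F$ has a homomorphism to an e.c.\ model (Theorem 4.12).
\item Every s.e.c.\ model is e.c.\ (Proposition 5.6).
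\item Every s.e.c.\ subtopos is locally zero-dimensional (Proposition 7.4).
\item If $\G\hookrightarrow\Set[T]$ is locally zero-dimensional, then every homomorphism between $\G$-models, in any topos, is an immersion (Lemma 4.14 and Propositions 5.6 and 6.11).
\item If every e.c.\ model of $T$ in $\F$ is s.e.c., then conditions (a)--(c) of Theorem \ref{main}(i) are equivalent for subtoposes with enough $\F$-points (Theorem 7.1 and Remark 7.7).
\end{enumerate}
\end{fact}

Call a theory \emph{negative} if its language is relational and its axioms have the form $\theta\vdash_x\bot$ with $\theta$ coherent. Any structure with a homomorphism to a model of a negative theory is itself a model.

\begin{lemma}
\label{negative}
Every e.c.\ model of $T$ in $\F$ is s.e.c.\ if and only if every model of $T$ in $\F$ has a homomorphism to an s.e.c.\ model. If this holds for all negative theories, then $\F$ is admissible.
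\end{lemma}
\begin{proof}
One direction is Fact \ref{kw}(i). For the other, an e.c.\ model with a homomorphism to an s.e.c.\ model is immersed in it, and so is s.e.c.

Given a coherent $T$, replace function symbols by their graphs, and let $T^-$ consist of the sequents $\theta\vdash_x\bot$ that $T$ proves. The relation $\perp$ is the same for $T$ and $T^-$. It therefore suffices to show that an s.e.c.\ model $M$ of $T^-$ is a model of $T$. If $\phi\vdash_x\chi$ is an axiom of $T$, then $\psi\perp\chi$ implies $\psi\perp\phi$. Hence $\phi(M)\wedge\chi^\perp(M)=0$, and so $\phi(M)\leq\chi(M)$.
\end{proof}

\section{Consistent subobjects}
\label{sec:consistent}
Throughout this section $T$ is a negative theory and $M$ is a model of $T$ in a topos $\F$.

\begin{definition}
For a coherent formula $\phi(x)$, let $\Psi_\phi$ be the set of coherent formulas $\psi(x_1,\dots,x_n)$, for $n\geq1$ and copies $x_l$ of $x$, such that $\psi\perp\phi(x_1)\wedge\dots\wedge\phi(x_n)$. A subobject $Y\leq M^x$ is \emph{$\phi$-consistent} if $\psi(M)\wedge Y^n=0$ for all $\psi\in\Psi_\phi$.
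\end{definition}

The pairs $(M,Y)$ with $Y$ a $\phi$-consistent subobject are the models of a coherent theory. In $\Set$, compactness applied to the positive diagram of $M$ shows that $Y$ is $\phi$-consistent if and only if some homomorphism $M\to N\models T$ sends $Y$ into $\phi(N)$. For regular formulas this needs no choice principle in $\F$.

\begin{lemma}
\label{extension}
If $\phi(x)$ is regular and $Y\leq M^x$ is $\phi$-consistent, then there is a homomorphism $M\to N\models T$ in $\F$ that sends $Y$ into $\phi(N)$.
\end{lemma}
\begin{proof}
Write $\phi$ as $\exists z\,\theta(x,z)$, where $\theta$ is a conjunction of atomic formulas. Let $C$ be the finite structure with generators $x,z$ and relations $\theta$, and let $C_0$ be the structure on the variables $x$ with no relations. Let $Y\cdot C$ be the structure in $\F$ whose sorts are the products of $Y$ with the sorts of $C$, each relation $R$ being interpreted by the image of $Y\times R^C$. The inclusion $Y\leq M^x$ amounts to a homomorphism $Y\cdot C_0\to M$. Let $N$ be the pushout of
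\[
M\longleftarrow Y\cdot C_0\longrightarrow Y\cdot C.
\]
Its sorts are pushouts and its relations are unions of images, so the construction commutes with inverse images. Clearly $Y$ is sent into $\phi(N)$.

By Deligne's theorem it is enough to check $N\models T$ when $\F=\Set$. There we have a homomorphism $M\to N'\models T$ sending $Y$ into $\phi(N')$. A choice of witnesses gives a homomorphism $N\to N'$, so $N\models T$.
\end{proof}

\begin{corollary}
\label{closed}
Suppose that $M$ is e.c.
\begin{enumerate}[label=(\roman*)]
\item For regular $\phi$, the subobject $\phi(M)$ contains every $\phi$-consistent subobject, and it is $\neg\neg$-closed.
\item If $\F$ is IED and $\phi(M)\vee\phi^\perp(M)$ is dense for every regular $\phi$, then $M$ is s.e.c.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim in (i) is immediate from Lemma \ref{extension}. Since $(\neg\neg Y)^n=\neg\neg(Y^n)$, the double negation of a $\phi$-consistent subobject is $\phi$-consistent. Applying this to $Y=\phi(M)$ gives the second claim. For (ii), note that $\phi(M)\vee\phi^\perp(M)$ is a join of interpretations of regular formulas. It is therefore $\neg\neg$-closed as well as dense.
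\end{proof}

\begin{lemma}
\label{singleton}
If $D\leq M^x$ is a subterminal object and $D\wedge\phi^\perp(M)=0$, then $D$ is $\phi$-consistent.
\end{lemma}
\begin{proof}
The subobject $D^n$ is the diagonal copy of $D$, and $\psi(x,\dots,x)\perp\phi(x)$ for each $\psi\in\Psi_\phi$.
\end{proof}

\begin{proposition}
\label{boolean-localic}
For every complete Boolean algebra $B$, the topos $\Sh(B)$ is admissible.
\end{proposition}
\begin{proof}
By Lemma \ref{negative} we may consider an e.c.\ model $M$ of a negative theory. Let $\phi$ be regular, and let $Y$ be the complement of $\phi(M)\vee\phi^\perp(M)$. Every subterminal $D\leq Y$ is $\phi$-consistent by Lemma \ref{singleton}. It thus lies in $\phi(M)$, so it is $0$. In a localic topos every object is the join of its subterminal subobjects, so $Y=0$.
\end{proof}

\section{The classifying topos of s.e.c.\ models}
\label{sec:sec}
\begin{proof}[Proof of Theorem \ref{pointfree}]
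Inverse images of an s.e.c.\ model are s.e.c., and hence e.c. Conversely, suppose that all inverse images of $M$ are e.c., and take a surjection $b$ from some $\Sh(B)$. Then $b^*M$ is s.e.c.\ by Proposition \ref{boolean-localic}, and therefore so is $M$.

The equivalence (i) $\Leftrightarrow$ (iii) holds by definition. The implication (i) $\Rightarrow$ (ii) follows from Fact \ref{kw}(iii), Proposition \ref{boolean-localic} and Lemma \ref{negative}.

Assume (ii). An s.e.c.\ model in $\Sh(B)$ has a homomorphism to a $\G$-model. This is an immersion, so the model is itself a $\G$-model. By Barr's theorem, $\Set[\Tsec]\subseteq\G$. Next, a $\G$-model in $\Sh(B)$ has a homomorphism to an s.e.c.\ model, which we now know to be a $\G$-model. This is an immersion by Fact \ref{kw}(iv), so the first model is s.e.c. Barr's theorem gives $\G\subseteq\Set[\Tsec]$.

If $T$ is countable, then $\Tsec$ has countably many axioms with countable disjunctions, so $\Set[\Tsec]$ has enough points \cite[Theorem 6.2.4]{MR}. Its points are the e.c.\ models in $\Set$, so it equals $\Set[\Tec]$. If $\G$ is $\Set$-entwined with $\Set[T]$, then every e.c.\ model in $\Set$ is a $\G$-model, as above. Hence $\G$ contains $\Set[\Tsec]$, and is $\Sh(B)$-entwined with $\Set[T]$ for every $B$. The last assertion is the following example.
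\end{proof}

\begin{example}
Let $T$ have propositional symbols $r_{n,\alpha}$ for $n<\omega$ and $\alpha<\omega_1$, with axioms saying that they describe a partial injection $\omega\to\omega_1$. The e.c.\ models in $\Set$ are the maximal partial injections, and these are total. Thus $\top\vdash\bigvee_\alpha r_{0,\alpha}$ belongs to $\Tec$.

Let $B$ be the completion of the poset of finite partial injections $\omega\setminus\{0\}\to\omega_1$. The generic injection is a model of $T$ in $\Sh(B)$ in which $\bigvee_n r_{n,\alpha}$ holds for every $\alpha$. So each $r_{n,\alpha}$ either holds or is excluded by some $r_{m,\alpha}$, and the model is s.e.c. But every $r_{0,\alpha}$ is false in it. Hence $\Set[\Tec]\neq\Set[\Tsec]$, although both are locally zero-dimensional and $\Set$-entwined with $\Set[T]$.
\end{example}

\section{From local zero-dimensionality to admissibility}
\label{sec:necessity}
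\begin{proposition}
\label{necessity}
If $\Set[T]_\Fec$ is locally zero-dimensional for every coherent theory $T$, then $\F$ is IED and admissible.
\end{proposition}

By Fact \ref{kw}(iv), the assumption has the following consequence, which is all that we use.
\begin{itemize}
\item[$(*)$] If $M$ and $N$ are e.c.\ models in $\F$ of a coherent theory, and $q$ is a geometric morphism into $\F$, then every homomorphism $q^*M\to q^*N$ is an immersion.
\end{itemize}

\begin{lemma}
\label{ied}
If $(*)$ holds, then $\F$ is IED.
\end{lemma}
\begin{proof}
For a cardinal $\kappa\geq1$, let $T_\kappa$ be the theory of pairwise disjoint unary predicates $P_\alpha$, for $\alpha<\kappa$. The set $\kappa$ with $P_\alpha=\{\alpha\}$ is an e.c.\ model in $\Set$, because every homomorphism from it to a model has a retraction. It is thus s.e.c., and so is the constant model $\Delta\kappa$ in $\F$.

Let $M$ be an e.c.\ model of $T_\kappa$ in $\F$, and let $b:\Sh(B)\to\F$ be a surjection. Sending each $P_\alpha$ to $\alpha$, and the complement of their join to $0$, defines a homomorphism $b^*M\to b^*\Delta\kappa$. It is an immersion by $(*)$, so the $P_\alpha$ cover $b^*M$, and hence they cover $M$. Every model maps to an e.c.\ one. Therefore, for any pairwise disjoint subobjects $(C_\alpha)_{\alpha<\kappa}$ of an object $X$, there are pairwise disjoint $D_\alpha\geq C_\alpha$ that cover $X$.

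Now let $A=\bigvee_iA_i$ in $\Sub(X)$, where $X\neq0$. Take a maximal family of pairwise disjoint non-zero subobjects $C_\alpha$, each contained in $\neg A$ or in some $A_i$. Its join is dense. With $D_\alpha$ as above, $D_\alpha\wedge\neg C_\alpha$ is disjoint from this join, so $D_\alpha\leq\neg\neg C_\alpha$. Thus $X=\neg A\vee\bigvee_i\neg\neg A_i$, which gives $\neg\neg A=\bigvee_i\neg\neg A_i$.
\end{proof}

The remaining step imitates Proposition \ref{boolean-localic}. There may now be too few subterminal objects, so we treat the elements of a model one at a time, each in its own copy of the model.

\begin{proof}[Proof of Proposition \ref{necessity}]
Let $T$ be negative. We use the standard coherent theory $T^\Sigma$ of families of $T$-models. It has a new sort $S$, a function symbol from each old sort to $S$, and the relations and axioms of $T$ read fibrewise. Its models in $\F$ are the pairs $(S,M)$ with $M$ a $T$-model in $\F/S$. A homomorphism $(S,M)\to(S',M')$ consists of an arrow $f:S\to S'$ and a homomorphism $M\to f^*M'$. The fibrewise reading of a coherent formula of $T$ is a coherent formula of $T^\Sigma$.

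We claim that if $(S,M)$ is e.c., then $M$ is s.e.c.\ in $\F/S$. This suffices by Lemma \ref{negative}. Indeed, for any $T$-model $M_0$ in $\F$, a homomorphism from $(1,M_0)$ to an e.c.\ model $(S,M)$ gives a homomorphism from $M_0$ to the s.e.c.\ model $f^*M$.

Considering homomorphisms with $f$ the identity shows that $M$ is e.c.\ in $\F/S$. By Lemma \ref{ied} the topos $\F/S$ is IED. So by Corollary \ref{closed}(ii) we need only show that, for regular $\phi(x)$, the subobject
\[
Y=\neg\big(\phi(M)\vee\phi^\perp(M)\big)\leq M^x
\]
is $0$. Let $M_1$ be the pullback of $M$ along the projection $Y\times S\to S$. Then $M_1^x=Y\times M^x$, and we let $D\leq M_1^x$ be the graph of the inclusion of $Y$. The arrow $D\to Y\times S$ is monic, so $D$ is subterminal in $\F/(Y\times S)$. Also $D$ is disjoint from $\phi^\perp(M_1)=Y\times\phi^\perp(M)$. By Lemmas \ref{singleton} and \ref{extension}, there is a homomorphism $M_1\to N$ of $T$-models in $\F/(Y\times S)$ that sends $D$ into $\phi(N)$.

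The pair $(Y\times S,N)$ is a $T^\Sigma$-model in $\F$, so it maps to an e.c.\ model $(S',N')$. The composite $(Y\times S,M_1)\to(S',N')$ is the same thing as a homomorphism
\[
Y^*(S,M)\longrightarrow Y^*(S',N')
\]
in $\F/Y$. It sends $D$ into the interpretation of $\phi$, and it is an immersion by $(*)$. Hence $D\leq Y\times\phi(M)$. This says that $Y\leq\phi(M)$, and so $Y=0$.
\end{proof}

\begin{remark}
We argued with homomorphisms because local zero-dimensionality does not pass to all objects. Let $\Z$ act by translation on its one-point compactification $C$. The topos of equivariant sheaves on $C$ is generated by the subobjects of $\Z\times C$, whose subobject frames are the topologies of open subsets of $C$. It is thus locally zero-dimensional. However, $\Sub(1)$ is the chain $\emptyset\subset\Z\subset C$, which is not a locally zero-dimensional locale. This answers \cite[Question 6.9]{KW} negatively.
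\end{remark}

\section{Admissible Boolean toposes}
\label{sec:boolean}
In this section $\F$ is Boolean, so that classical first-order logic is sound in $\F$.

A \emph{hypergraph} is an object $X$ with a set-indexed family of relations $R_i\leq X^{n_i}$, for $i\in I$, where $n_i\geq1$. Consider first a hypergraph in $\Set$, and let $J,K\subseteq I$. A subset $P\subseteq X$ is \emph{$J$-independent} if $R_i\cap P^{n_i}=\emptyset$ for all $i\in J$, and \emph{independent} if it is $I$-independent. It \emph{$K$-dominates} an element $y$ if $y\in P$ or $P\cup\{y\}$ is not $K$-independent. For finite $J$ and $K$, let $\delta_{K,J,m}(y_1,\dots,y_m)$ be the statement
\[
\text{some $J$-independent set $K$-dominates each of $y_1,\dots,y_m$.}
\]
The set can be shrunk to a size bounded in terms of $m$ and $K$ alone. So $\delta_{K,J,m}$ is a first-order formula, and it can be interpreted in $\F$.

\begin{definition}
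\label{def-ud}
Let $X$ be a hypergraph in $\F$, and let $K\subseteq I$ be finite. A subobject $Y\leq X$ is \emph{$K$-dominated} if $Y^m\leq\delta_{K,J,m}(X)$ for all $m\geq1$ and all finite $J\subseteq I$. We say that $\F$ satisfies \emph{uniform domination} if every hypergraph in $\F$ is a join of subobjects, each of which is $K$-dominated for some finite $K$.
\end{definition}

In $\Set$, a maximal independent set dominates every element for some finite $K$. The definition allows the independent set to depend on $y_1,\dots,y_m$, but requires $K$ to depend only on $Y$.

\begin{theorem}
\label{boolean}
A Boolean topos is admissible if and only if it satisfies the prime ideal theorem and uniform domination.
\end{theorem}

We prove one lemma for each direction. For a unary predicate $P$ and finite $K$, let $\beta_K(y)$ be the coherent formula saying that $P$ $K$-dominates $y$.

\begin{lemma}
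\label{maximal}
If $\F$ is admissible, then every hypergraph $X$ in $\F$ has an elementary extension $X^*$ with an independent subobject $P$ such that $X^*=\bigvee_K\beta_K(X^*,P)$.
\end{lemma}
\begin{proof}
Let $T_0$ be the Morleyisation of the empty first-order theory in the language $\{R_i\}_{i\in I}$ \cite[Lemma D1.5.13]{Joh}. Its models in $\F$ are the hypergraphs, and its homomorphisms are the elementary embeddings. Let $T$ be $T_0$ together with a predicate $P$ and the negative axioms saying that $P$ is independent. The model $(X,0)$ maps to an s.e.c.\ model $(X^*,P)$.

Suppose that $\psi(y)\perp P(y)$, and that $\psi(a)$ holds in a model of $T$ in $\Set$. Then $P\cup\{a\}$ is not independent, since otherwise adding $a$ to $P$ would give a model of $\psi(a)\wedge P(a)$. By Deligne's theorem, $\psi\vdash_y\bigvee_K\beta_K$ holds in all models of $T$. So does $P\vdash_y\beta_\emptyset$, and the claim follows because $(X^*,P)$ is s.e.c.
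\end{proof}

\begin{lemma}
\label{splitting}
Suppose that $\F$ satisfies the prime ideal theorem, and let $M$ be an e.c.\ model in $\F$ of a negative theory. For every coherent formula $\theta(x)$, each $\theta$-consistent $Y\leq M^x$ is contained in $\theta(M)$.
\end{lemma}
\begin{proof}
Write $\theta=\phi_1\vee\dots\vee\phi_r$ with each $\phi_k$ regular. Let $A$ be the Boolean algebra in $\F$ with generators $e_k(y)$, for $y\in Y$ and $k\leq r$, and relations
\begin{align*}
e_1(y)\vee\dots\vee e_r(y)&=1,\\
e_k(y_1)\wedge\dots\wedge e_k(y_n)&=0\quad\text{for $\psi\in\Psi_{\phi_k}$ and $(y_1,\dots,y_n)\in\psi(M)$.}
\end{align*}
This construction on pairs $(M,Y)$ commutes with inverse images. In $\Set$, a homomorphism $M\to N\models T$ sending $Y$ into $\theta(N)$ yields a homomorphism $A\to2$, which sends $e_k(y)$ to the truth value of $\phi_k(y)$ in $N$. By Deligne's theorem, $A$ satisfies $0=1\vdash\bot$ in $\F$ as well.

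There is therefore a homomorphism $h:A\to2$ in $\F$. The subobjects $Y_k=\{y\mid h(e_k(y))=1\}$ cover $Y$, and $Y_k$ is $\phi_k$-consistent. By Corollary \ref{closed}(i), $Y_k\leq\phi_k(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boolean}]
Suppose that $\F$ is admissible, and consider the theory of non-degenerate Boolean algebras. In $\Set$, any non-zero element is sent to $1$ by some homomorphism to $2$. So whenever $\psi(x)\perp(x=1)$, the theory proves $\psi\vdash_x x=0$. Every s.e.c.\ model is thus isomorphic to $2$, and the prime ideal theorem follows from Lemma \ref{negative}.

Given a hypergraph $X$, take $(X^*,P)$ as in Lemma \ref{maximal}, and put $Y_K=X\wedge\beta_K(X^*,P)$. These subobjects cover $X$. As $P$ is independent, $\beta_K(y_1)\wedge\dots\wedge\beta_K(y_m)$ implies $\delta_{K,J,m}(y_1,\dots,y_m)$ in $X^*$. The latter formula does not mention $P$, so $Y_K^m\leq\delta_{K,J,m}(X)$ by elementarity. This proves uniform domination.

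Conversely, assume both principles. Let $M$ be an e.c.\ model of a negative theory $T$, and let $\phi(x)$ be regular. Make $M^x$ a hypergraph with $I=\Psi_\phi$ and $R_\psi=\psi(M)$. The independent subobjects are then the $\phi$-consistent ones. By uniform domination, it suffices to show that every $K$-dominated $Y\leq M^x$ lies in $\phi(M)\vee\phi^\perp(M)$.

Let $\chi(x)$ be the disjunction, over $\psi(x_1,\dots,x_n)\in K$ and $s\subseteq\{1,\dots,n\}$, of the formulas
\[
\exists x_1\dots x_n\Big(\psi(x_1,\dots,x_n)\wedge\bigwedge_{l\in s}x_l=x\wedge\bigwedge_{l\notin s}\phi(x_l)\Big).
\]
Then $\chi$ is coherent and $\chi\perp\phi$. By Lemma \ref{splitting}, we are done once we show that $Y$ is $(\phi\vee\chi)$-consistent.

Let $\psi'(y_1,\dots,y_m)\in\Psi_{\phi\vee\chi}$, and read $\delta_{K,J,m}$ as a first-order formula in the language of $T$. We claim that $T$ classically refutes $\psi'\wedge\delta_{K,J,m}$ for some finite $J$. Suppose not. The size of the dominating set is bounded independently of $J$. So compactness gives a model $M'$ in $\Set$, tuples $a_1,\dots,a_m$ satisfying $\psi'$, and a finite $\phi$-consistent set $P$ that $K$-dominates every $a_l$. Take a homomorphism $M'\to N\models T$ sending $P$ into $\phi(N)$. In $N$, the image of each $a_l$ satisfies $\phi\vee\chi$, and together these images satisfy $\psi'$. This contradicts $\psi'\in\Psi_{\phi\vee\chi}$.

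For $J$ as in the claim, soundness gives
\[
\psi'(M)\wedge Y^m\leq\psi'(M)\wedge\delta_{K,J,m}(M)=0.\qedhere
\]
\end{proof}

\section{The characterisation of admissible toposes}
\label{sec:main}
\begin{proposition}
\label{reduction}
A topos $\F$ is admissible if and only if it is IED and $\nn(\F)$ is admissible.
\end{proposition}
\begin{proof}
Let $T$ be negative, and let $N$ be a model of $T$ in $\nn(\F)$. Since $j_*$ preserves finite limits, $j_*N$ is a structure in $\F$. It is a model of $T$, because $j^*j_*N\cong N$ and $j^*$ reflects the initial object.

Suppose that $\F$ is admissible. Then $\Set[T']_\Fec$ is s.e.c.\ for every coherent $T'$, and hence locally zero-dimensional. So $\F$ is IED by Proposition \ref{necessity}. Moreover, $j_*N$ maps to an s.e.c.\ model $N'$, and so $N$ maps to the s.e.c.\ model $j^*N'$. By Lemma \ref{negative}, $\nn(\F)$ is admissible.

Conversely, let $M$ be an e.c.\ model of $T$ in $\F$, and take a homomorphism $j^*M\to N$ with $N$ s.e.c. Its transpose $M\to j_*N$ is an immersion. Applying $j^*$, we see that $j^*M\to N$ is an immersion, so $j^*M$ is s.e.c. This means that each $\phi(M)\vee\phi^\perp(M)$ is dense. By Corollary \ref{closed}(ii), $M$ is s.e.c.
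\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (iii) $\Rightarrow$ (i) is Fact \ref{kw}(v). For (i) $\Rightarrow$ (ii), take $\G=\Set[T]_\Fec$, which has enough $\F$-points by construction. Proposition \ref{necessity} gives (ii) $\Rightarrow$ (iii). Finally, (iii) $\Leftrightarrow$ (iv) follows from Proposition \ref{reduction} and Theorem \ref{boolean}.
\end{proof}

\subsection{Locales and \'etendues}
Pullback of subobjects preserves joins and pseudo-complements. Hence it is enough to check the IED property on a generating set, and in a localic topos it is enough to check it on $\Sub(1)$.

\begin{proof}[Proof of Theorem \ref{classes}(i)]
The double negation subtopos of $\Sh(L)$ is Boolean and localic. So the first statement follows from Propositions \ref{boolean-localic} and \ref{reduction}.

Suppose that $\neg\neg$ preserves unions of open sets in a space. Applying this to $U\cup\neg U$ shows that regular open sets are clopen. They are also closed under unions, so each point $p$ lies in a smallest clopen set $C_p$. This is an atom among the regular open sets, so it is irreducible, and distinct sets $C_p$ are disjoint. Conversely, in a disjoint union of irreducible open subspaces, $\neg\neg U$ is the union of the summands that meet $U$. This operation preserves unions.
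\end{proof}

In particular, sheaves on a Hausdorff space form an admissible topos only if the space is discrete. So the failure found in \cite{Kan} occurs over every infinite Stone space.

\begin{proof}[Proof of Theorem \ref{classes}(ii)]
Recall that $\F$ is an \'etendue if $\F/U$ is localic for some $U$ with $U\to1$ epic. This property passes to subtoposes. By Propositions \ref{boolean-localic} and \ref{reduction}, it remains to show that an admissible Boolean \'etendue $\F$ is localic.

Since $\F/U$ is localic, $U\times U$ is covered by subobjects on which the first projection is monic, and likewise for the second. So the complement of the diagonal is a join of graphs $R_i$ of irreflexive partial bijections. Apply Lemma \ref{maximal} to this hypergraph to obtain $(U^*,P)$.

We argue internally. By elementarity, each $R_i$ is an irreflexive partial bijection on $U^*$, and any $R_i$-neighbour in $U^*$ of an element of $U$, in either direction, lies in $U$. Every element of $U$ is in $P$ or has such a neighbour in $P$. Hence $P\wedge U\to1$ is epic. By independence, $P\wedge U$ is subterminal. So $U$ has a global element, and $\F$ is a slice of the localic topos $\F/U$.
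\end{proof}

\begin{example}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For a group $\Gamma$, the topos $\Set^\Gamma$ is admissible only if $\Gamma$ is trivial. As $\nn(\Set^\N)\simeq\Set^\Z$, the topos $\Set^\N$ is not admissible either. So the amalgamation hypothesis in \cite[Proposition 7.9]{KW} cannot be dropped.
\item Presheaves on a small cofiltered category form an admissible topos. Any two non-empty sieves on an object meet, which gives the IED property. Every arrow is a $\neg\neg$-cover and every parallel pair is equalised by some arrow. Hence the representables become subterminal in the double negation subtopos, which is therefore localic. In particular, the classifying topos of any cartesian theory is admissible.
\end{enumerate}
\end{example}

\section{Continuous group actions}
\label{sec:groups}
Let $G$ be a closed subgroup of $S_\infty$. The topos $\BG$ is Boolean, and first-order formulas are interpreted in it as on the underlying sets. So uniform domination says that, in each hypergraph in $\BG$, every orbit is $K$-dominated for some finite $K$.

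The prime ideal theorem holds in $\BG$ if and only if $G$ is \emph{extremely amenable}, meaning that every compact $G$-flow has a fixed point (compare \cite{Bla}). Indeed, by Stone duality it says that every zero-dimensional flow has a fixed point, and the universal minimal flow of such a group is zero-dimensional \cite{Pes}. Together with Theorem \ref{boolean} and the last two examples below, this proves Theorem \ref{classes}(iii).

\begin{example}
\label{independence}
The three conditions in Theorem \ref{main}(iv) are independent.
\begin{enumerate}[label=(\roman*)]
\item The topos $\Sh(\R)$ is not IED, but its double negation subtopos is admissible.
\item The prime ideal theorem fails in $\Set^{\Z/2}$. Uniform domination holds there, because orbits are finite and we may use any maximal independent subset of the underlying set.
\item Let $G$ be the automorphism group of the ordered rational Urysohn space $X$. It is extremely amenable \cite[Section 6]{KPT}; Corson \cite{Cor} used this space to separate the prime ideal theorem from Stone's theorem. Let $R_n=\{(x,y)\mid0<d(x,y)\leq n\}$ for $n\geq1$. Given $K\subseteq\{1,\dots,n\}$, take $y_1,y_2$ at distance $2n+1$, and let $J=\{1,\dots,4n+1\}$. A $J$-independent set that $K$-dominates both points has an element within distance $n$ of each. These two elements are distinct and at distance at most $4n+1$, a contradiction. As $X$ is a single orbit, uniform domination fails.
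\item There is also an oligomorphic example. Let $G$ be the automorphism group of the countably infinite $\mathbb{F}_2$-vector space $V$ with its canonical order. It is extremely amenable \cite[Section 6]{KPT} and transitive on the non-zero vectors. Let $R_n$ consist of the $n$-tuples of distinct vectors with sum $0$. If $\BG$ were admissible, Lemma \ref{maximal} would embed $V$ equivariantly in a vector space with an invariant basis. All non-zero vectors of $V$ would then have the same number $w\geq1$ of non-zero coordinates. Counting these in a $d$-dimensional subspace whose support has size $s$ gives $s\,2^{d-1}=w(2^d-1)$. So $2^{d-1}$ divides $w$ for all $d$, which is absurd.
\end{enumerate}
\end{example}

\subsection{Free amalgamation classes}
Let $\K$ be a class of finite structures in a finite relational language $L$, closed under isomorphism, substructures and free amalgams. A \emph{$\K$-structure} is an $L$-structure whose finite substructures lie in $\K$. A structure is \emph{irreducible} if any two distinct elements occur together in a related tuple. An irreducible substructure of a free amalgam lies in one of the two factors. A structure is a $\K$-structure as soon as its finite irreducible substructures lie in $\K$.

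Let $\K^<$ be the class of linearly ordered members of $\K$, let $\HH$ be its Fra\"iss\'e limit, and put $G=\Aut(\HH)$. The class $\K^<$ has the Ramsey property \cite{NR}, so $G$ is extremely amenable \cite{KPT}. For Theorem \ref{classes}(iv) we must therefore prove uniform domination.

Every continuous $G$-set is a quotient of one of the form $X=\coprod_\xi\Emb(A_\xi,\HH)$, with each $A_\xi\in\K^<$ non-empty. If we pull the relations of a hypergraph back along the quotient map, then $J$-independence and $K$-domination are preserved by taking images. So we may fix a hypergraph $(X,(R_i)_{i\in I})$ of this form, and an orbit $\Emb(A,\HH)$ in it, where $|A|=n\geq1$.

By homogeneity, whether a tuple belongs to $R_i$ depends only on its indices $\xi$ and its isomorphism type. Hence every ordered $\K$-structure $Z$ gives a hypergraph $X(Z)=\coprod_\xi\Emb(A_\xi,Z)$, and embeddings of structures preserve and reflect its relations. We identify an embedding of $A$ with its image, a \emph{copy} of $A$. Structures on sets of ordinals carry the usual order.

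Say that a finite $K\subseteq I$ \emph{works for} $B\in\K^<$ if there are $B'\supseteq B$ in $\K^<$ and a finite independent $P\subseteq X(B')$ that $K$-dominates every copy of $A$ in $B$. This is absolute for forcing extensions. If $B\subseteq\HH$, then $B'$ embeds in $\HH$ over $B$. So it suffices to find one $K$ that works for all $B$.

We use two forcing arguments, whose combination is modelled on the partite method of Ne\v{s}et\v{r}il and R\"odl. Both rest on the following free set lemma of Erd\H{o}s and Hajnal, whose short proof we include.

\begin{lemma}
\label{free}
For every infinite cardinal $\theta$ there is a cardinal $\lambda$ with the following property. Given sets $S_u\subseteq\lambda$ of size at most $2^\theta$, for $u\in[\lambda]^n$, there is $H\subseteq\lambda$ of order type $\theta$ such that $S_u\cap H\subseteq u$ for all $u\in[H]^n$.
\end{lemma}
\begin{proof}
We may assume that $S_u=\{s_u(\zeta)\mid\zeta<2^\theta\}$. Colour $w=\{w_0<\dots<w_n\}$ by the set of pairs $(l,\zeta)$ such that $w_l=s_{w\setminus\{w_l\}}(\zeta)$. For large $\lambda$, the Erd\H{o}s--Rado theorem gives a homogeneous set $H$ of order type $\theta$. Suppose that its colour contains $(l,\zeta)$, and take $h_0<\dots<h_{n+1}$ in $H$. The sets obtained by omitting $h_l$ and by omitting $h_{l+1}$ then give $h_l=h_{l+1}$, a contradiction. So the colour is empty, as required.
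\end{proof}

\begin{lemma}
\label{colouring}
Let $Z_0$ be any $L$-structure on an ordinal. The copies of $A$ in $Z_0$ can be coloured by finite subsets of $I$ so that the following holds. If $B\in\K^<$ has a copy in $Z_0$ in which all copies of $A$ have colour $K$, then $K$ works for $B$.
\end{lemma}
\begin{proof}
Take an infinite cardinal $\theta$ at least as large as the ordinal, and $\lambda$ as in Lemma \ref{free}. Force with the $\K$-structures on subsets of $\lambda$ of size at most $\theta$, ordered by extension. Antichains have size at most $2^\theta$, by the $\Delta$-system lemma and free amalgamation. Let $\dot Z$ name the generic $\K$-structure, and let $\dot P$ name a maximal independent subset of $X(\dot Z)$.

For $u\in[\lambda]^n$, let $a_u$ be the condition with domain $u$ that makes $u$ a copy of $A$. Choose a maximal antichain $W_u$ of extensions of $a_u$, each of which forces, for some specific finite $K$, that $\dot P$ $K$-dominates $u$. Let $S_u$ be the union of their domains. By Lemma \ref{free}, we may move $Z_0$, preserving the order, onto a set $H\subseteq\lambda$ with $S_u\cap H\subseteq u$ for all $u\in[H]^n$.

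We build an increasing chain of $L$-structures $Z\supseteq Z_0$ on subsets of $\lambda$ of size at most $\theta$, taking unions at limits. We maintain that every finite irreducible substructure of $Z$ not contained in $H$ lies in $\K$. Consequently, whenever $v\subseteq H$ induces a member of $\K$, the substructure $Z_v$ on $(Z\setminus H)\cup v$ is a condition.

There is one step for each copy $u$ of $A$ in $Z_0$. At this step, $Z_u$ extends $a_u$, so it is compatible with some $w_u\in W_u$. Let $Z'$ be a common extension whose domain is the union of the two domains. This domain meets $H$ exactly in $u$, so it meets $Z$ exactly in $Z_u$. Replace $Z$ by the free amalgam of $Z$ and $Z'$ over $Z_u$, which preserves our requirement. Colour $u$ by the set $K$ attached to $w_u$.

Let $Z$ be the final structure, and let $v$ be a copy of $B$ in $Z_0$ in which all copies $u$ of $A$ have colour $K$. The condition $Z_v$ extends each of these $w_u$, so it forces that $\dot P$ $K$-dominates every such $u$. Finitely many elements of $\dot P$ witness this. Hence $Z_v$ forces that $K$ works for $B$, and by absoluteness it does.
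\end{proof}

\begin{lemma}
\label{ramsey}
For every cardinal $\kappa$ there is a forcing notion adding an $L$-structure $\dot Z_0$ on an ordinal, with the following property. Let $\dot c$ name a colouring of the copies of $A$ in $\dot Z_0$ by elements of $\kappa$. Then there is $\alpha<\kappa$ such that, for every $B\in\K^<$, some condition forces that $\dot Z_0$ has a copy of $B$ in which all copies of $A$ have colour $\alpha$.
\end{lemma}
\begin{proof}
Take an infinite $\theta$ with $\theta\to(\omega)^n_\kappa$, and $\lambda$ as in Lemma \ref{free}. A \emph{coordinate} is an atomic statement $r(e)$, with $r\in L$ and $e$ a tuple from $\lambda$. Force with the assignments of truth values to at most $\theta$ coordinates. Antichains again have size at most $2^\theta$, and the generic assignment is an $L$-structure $\dot Z_0$ on $\lambda$.

For $u\in[\lambda]^n$, let $a_u$ be the assignment on all coordinates from $u$ that makes $u$ a copy of $A$. Let $W_u$ be a maximal antichain of extensions of $a_u$ that decide $\dot c(u)$, and let $S_u$ be the set of ordinals mentioned in $W_u$. Take $H$ from Lemma \ref{free}, and call a coordinate \emph{inner} if all its entries lie in $H$. For $u\in[H]^n$, the inner part of each member of $W_u$ is exactly $a_u$.

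We build a condition $q$ with no inner coordinates in $\theta$ steps, one for each $u\in[H]^n$, taking unions at limits. At step $u$, choose $w_u\in W_u$ compatible with $q\cup a_u$, and add the non-inner part of $w_u$ to $q$. At the end, $q\cup a_u$ extends $w_u$, and so forces $\dot c(u)=\alpha_u$ for some $\alpha_u<\kappa$.

By the choice of $\theta$, the value $\alpha_u$ is a constant $\alpha$ on $[H']^n$ for some infinite $H'\subseteq H$. Given $B$, take $v\subseteq H'$ of size $|B|$, and let $b$ be the assignment on the coordinates from $v$ that makes $v$ a copy of $B$. Then $q\cup b$ is the required condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}(iv)]
Take the forcing notion of Lemma \ref{ramsey}, with the finite subsets of $I$ as colours. Lemma \ref{colouring} uses only $\K$, the structures $A_\xi$ and the isomorphism types making up the $R_i$, so it holds in the forcing extension. Let $\dot c$ name the colouring that it provides for $\dot Z_0$. Lemma \ref{ramsey} gives a colour $K$ such that, for each $B\in\K^<$, some condition forces that $K$ works for $B$. By absoluteness, $K$ works for every $B$. Hence $\BG$ satisfies uniform domination, and it is admissible by Theorem \ref{boolean}.
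\end{proof}

We do not have a purely dynamical description of uniform domination. Neither counterexample in Example \ref{independence}(iii) and (iv) is presented in a finite relational language, which suggests the following question.

\begin{question}
Let $G$ be the automorphism group of a countable homogeneous structure in a finite relational language. If $G$ is extremely amenable, must $\BG$ be admissible?
\end{question}

\end{document}
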